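\documentclass{amsart}
\usepackage{amssymb}
\title[Prime sums, Witt vectors and vanishing]{Sums over the primes of
$\mathbb{F}_q[t]$, their Witt vector interpretation and their vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\pp}{\tilde{\pi}}
\newcommand{\tm}[1]{\langle #1\rangle}

\newtheorem{Theorem}{Theorem}

\begin{document}

\begin{abstract}
We determine which of the sums over primes of $\FF_q[t]$ studied by
Thakur and Speyer vanish, for every $q$ and every exponent divisible
by $q-1$. We prove Thakur's vanishing conjectures, as well as his
conjectured evaluation for prime $q$. More generally, we determine
in every length when the Witt vector lift of the corresponding Carlitz
zeta value is a Teichm\"uller vector.
\end{abstract}

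\maketitle

\setcounter{section}{-1}
\section{Introduction}

The sum of a rational function over all prime numbers is not expected
to have a simple value. Over function fields such values do occur.
Thakur \cite{T2} discovered numerically that
$$\sum_P\frac{1}{1+P}=0\quad\mbox{in }\FF_2((1/t)),$$
where $P$ runs over the irreducible polynomials of $\FF_2[t]$. The
cancellation does not take place degree by degree.

Speyer \cite{Sp} proved this identity and found its generalization to
$\FF_q[t]$, for $q$ a power of any prime $p$. He considered the sums
$$G(k)=\sum_P G_p(P^{-k}),\qquad
G_p(u)=\frac{(1-u^p)-(1-u)^p}{p\,(1-u)^p}\bmod p,$$
over the monic primes. He showed that $G(k)\in\FF_q(t)$ when $q-1$
divides $k$, and that $G(m(q-1))=0$ for $1\leq m\leq q/p$. His method
computes any one of these values from Newton's identities and the
Carlitz exponential, but the expressions grow quickly with $k$.
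Thakur's computations suggested infinite families of further zeros.
He recorded them in Conjectures C and D of \cite{T2}, and raised the
problem of characterizing the vanishing in general. He also
proved Conjecture D for $q=2$. To our knowledge the vanishing
problem has remained open, without a conjectural list of zeros for
general $q$.

This paper solves that problem. Let $k$ be a positive multiple of
$q-1$. (i) We show that the primes of degree one decide the matter:
$G(k)=0$ if and only if $\sum_{c\in\FF_q}(t+c)^{-k}$ vanishes to order
at least $pk$ at infinity. (ii) We list the exponents with this
property. If $q$ is prime, they are the numbers $p^a(q-1)$. If $q$ is
not prime, they are the $k$ for which
$$p^ak=(q^n-q^{n_1})+\cdots+(q^n-q^{n_i})$$
for some integers $a$ and $0\leq n_1,\dots,n_i<n$, with $i\leq q/p$.
(iii) For prime $q$ we evaluate $G(q^n-1)$ in closed form. With
Speyer's rationality theorem, this proves every part of Conjectures C
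and D. (iv) We obtain (i) and (ii) as the case of length two of
results on Witt vectors of any length.

The vanishing comes from replacing $\FF_q[t]$ by a generic
$\FF_q$-vector space. The quantity that should vanish then becomes a
homogeneous rational function of negative degree, with possible poles
only along the hyperplanes defined over $\FF_q$. The condition on
primes of degree one removes these poles. We do not treat exponents
that are not divisible by $q-1$, nor the guesses of \cite{T2} about
sums over primes of bounded degree.

\section{Prime sums over $\FF_q[t]$}

\subsection{Notation}
$$\begin{array}{rcl}
q&=&p^e,\ \mbox{with $p$ prime}\\
A&=&\FF_q[t]\\
A_+&=&\mbox{the set of monic elements of $A$}\\
P&=&\mbox{a monic irreducible element of $A$}\\
K_\infty&=&\FF_q((1/t))\\
\OO_\infty&=&\FF_q[[1/t]]\\
v&=&\mbox{the valuation of $K_\infty$ with $v(1/t)=1$}\\
\mbox{[$n$]}&=&t^{q^n}-t\\
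\ell_n&=&\prod_{i=1}^n(t-t^{q^i})\\
\zeta(k)&=&\sum_{a\in A_+}a^{-k}\\
W_{r+1}(R)&=&\mbox{the ring of $p$-typical Witt vectors
$(X_0,\dots,X_r)$ over $R$}\\
\tm{x}&=&(x,0,\dots,0),\ \mbox{the Teichm\"uller vector of $x$}
\end{array}$$
Throughout, $k$ is a positive multiple of $q-1$, and $r\geq 1$.

\subsection{Thakur's conjectures}

\subsubsection{}
We have $G_p(u)\in u\FF_p[[u]]$. So $G(k)$ converges in $K_\infty$,
and $G(pk)=G(k)^p$. For $p=2$ we have $G_2(u)=u/(1-u)$, and thus
$G(k)=\sum_P 1/(1+P^k)$.

\subsubsection{}\label{sss:conj}
Assume that $p\nmid k$. Part (i) of Conjecture C of \cite{T2} is the
rationality proved by Speyer. The other parts of Conjectures C and D
are as follows.
\begin{itemize}
\item[C(ii)] For $q=4$, we have $G(k)=0$ if and only if
$k=2\cdot4^n-4^h-1$ with $n\geq h>0$.
\item[C(iii)] For $p=2$ and $q>2$, we have $G(2q^n-q^h-1)=0$ whenever
$n\geq h>0$.
\item[C(iv)] For $p=2$, we have $G(k)=0$ if and only if
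$\sum_{\deg P=1}1/(1+P^k)$ has valuation at least $2k$.
\item[D(i)] For $q$ prime, we have $G(k)=0$ if and only if $k=q-1$.
\item[D(ii)] For $q$ not prime, we have $G(k)=0$ if
$k=i(q^n-1)-\sum_{\nu=1}^h(q^\nu-1)$ with $0\leq h<i\leq p$ and $h<n$.
\item[D(iii)] For $q$ prime, we have
$G(q^n-1)=\bigl([n-1]/[1]^{q^{n-1}}\bigr)^q$.
\end{itemize}
As Thakur points out, the `only if' half of C(iv) is elementary.

\subsection{The power sum of degree one}

\subsubsection{}\label{sss:sigma}
The sum $\sum_{c\in\FF_q}c^m$ equals $-1$ if $m$ is a positive
multiple of $q-1$, and $0$ for all other $m\geq0$. Hence
$$\sigma_k(u):=\sum_{c\in\FF_q}(u+c)^{-k}
=-\sum_{m>0,\ (q-1)\mid m}\binom{-k}{m}u^{-k-m}.$$
This rational function has a pole at $u=0$, so it is not zero. We may
therefore put
$$j(k)=\min\Bigl\{m>0:\ (q-1)\mid m,\ \ p\nmid\binom{-k}{m}\Bigr\},
\qquad s(k)=k+j(k).$$
Then $s(k)$ is the order of vanishing of $\sigma_k$ at $u=\infty$.
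(These orders are studied in \cite{T1}.) Since
$\sigma_{pk}=\sigma_k^p$, the ratio $s(k)/k$ is unchanged when $k$ is
multiplied by $p$.

\subsubsection{}\label{sss:zeta1}
We have $\zeta(k)-1=\sum_b\sigma_k(b)$, where $b$ runs over the monic
polynomials divisible by $t$. The term indexed by $b$ has valuation
$s(k)\deg b$. So $\zeta(k)-1$ has the same leading term as
$\sigma_k(t)$, and
$$v(\zeta(k)-1)=s(k).$$

\subsubsection{}
Let $U=u^{q^n}$ with $n\geq1$. From
$(u+c)^{1-q^n}=1+(u-U)/(U+c)$ and $\sum_c1/(U+c)=-1/(U^q-U)$, we get
\begin{equation}\label{eq:sigma}
\sigma_{q^n-1}(u)=\frac{u^{q^n}-u}{(u^q-u)^{q^n}},\qquad
s(q^n-1)=(q-1)q^n.
\end{equation}

\section{Witt vector interpretation}

\subsection{Witt vectors}\label{ss:witt}
We refer to \cite[Ch.~II, \S6]{Se} for the basic facts, which include
$$\tm{x}X=(xX_0,x^pX_1,\dots,x^{p^r}X_r),\qquad
X=\tm{X_0}+(0,X_1,\dots,X_r).$$
Over $\ZZ[y]$, write
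$$\tm{1+y}-1=(c_0(y),\dots,c_r(y)).$$
Comparing ghost components gives
$\sum_{i\leq l}p^ic_i(y)^{p^{l-i}}=(1+y)^{p^l}-1$. By induction on
$l$, the terms with $i<l$ are divisible by $y^2$, and so
\begin{equation}\label{eq:c}
c_l(y)\in y+y^2\ZZ[y]\qquad(0\leq l\leq r).
\end{equation}

\subsection{Lifted zeta values}\label{ss:lift}

\subsubsection{}
Put
$$Z(k)=\sum_{a\in A_+}\tm{a^{-k}}=\prod_P\bigl(1-\tm{P^{-k}}\bigr)^{-1}
\in W_{r+1}(\OO_\infty).$$
Modulo any power of $1/t$, the sum and the product are finite, and
they agree by unique factorization. The component $Z(k)_0$ is
$\zeta(k)$. Teichm\"uller lifts of Goss zeta functions were used for
a different purpose in \cite{CKZ}.

\subsubsection{}
For a ring $R$ of characteristic $p$, the product in $W_2(R)$ is given
by $XY=(X_0Y_0,\,X_0^pY_1+X_1Y_0^p)$. So $X\mapsto X_1/X_0^p$ is a
homomorphism from $W_2(R)^\times$ to the additive group of $R$. Ghost
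components show that
$$1-\tm{u}=\bigl(1-u,\ (1-u)^pG_p(u)\bigr).$$
Applying the homomorphism to the Euler product, we find
\begin{equation}\label{eq:speyer}
G(k)=-Z(k)_1/\zeta(k)^p.
\end{equation}
This is the basic identity of \cite{Sp}, which is stated there in terms
of the symmetric function $((\sum x_i)^p-\sum x_i^p)/p$. It shows that
$G(k)=0$ exactly when $Z(k)=\tm{\zeta(k)}$ in $W_2(K_\infty)$.

\subsection{A local calculation}\label{ss:local}
Let $L$ be a field of characteristic $p$ with a normalized discrete
valuation $w$, valuation ring $\OO$ and uniformizer $x$. Consider a
vector of the form
$$X=\tm{x^{-k}}+Y,\qquad Y\in W_{r+1}(\OO).$$
Put $y=x^kY_0$, so that $X_0=x^{-k}(1+y)$ and $w(y)>0$. Then
\begin{equation}\label{eq:split}
(0,X_1,\dots,X_r)=X-\tm{X_0}=Y-\tm{x^{-k}}\bigl(\tm{1+y}-1\bigr).
\end{equation}
The component of index $l$ of $\tm{x^{-k}}(\tm{1+y}-1)$ is
$x^{-p^lk}c_l(y)$. By \eqref{eq:c} it has valuation $w(y)-p^lk$. Since
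$W_{r+1}(\OO)$ is a subring of $W_{r+1}(L)$ containing $Y$, we conclude
that
\begin{equation}\label{eq:local}
X_1,\dots,X_r\in\OO\quad\Longleftrightarrow\quad w(y)\geq p^rk.
\end{equation}
Adding a vector whose component of index $0$ vanishes produces no carry
into the component of index $1$. So \eqref{eq:split} also gives
$X_1=Y_1-x^{-pk}c_1(y)$, whence
\begin{equation}\label{eq:first}
x^{pk}X_1\equiv-c_1(y)\pmod{x^{pk}\OO}.
\end{equation}

\subsection{The place at infinity}\label{ss:infinity}
Take $L=K_\infty$, $x=1/t$ and
$$X=\tm{t^k}Z(k)=\tm{x^{-k}}+\sum_{a\in A_+,\ a\neq1}\tm{(t/a)^k}.$$
Here $y=\zeta(k)-1$, which has valuation $s(k)$ by \ref{sss:zeta1}. If
$Z(k)=\tm{\zeta(k)}$ in $W_{r+1}(K_\infty)$, then $X_1=\cdots=X_r=0$,
and \eqref{eq:local} gives $s(k)\geq p^rk$.

For any $k$, the formulas \eqref{eq:speyer} and \eqref{eq:first} give
$$\zeta(k)^pG(k)\equiv c_1(\zeta(k)-1)\pmod{t^{-pk}\OO_\infty}.$$
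So if $s(k)<pk$, then $G(k)$ has the same leading term as
$\sigma_k(t)$.

\subsection{Generic vector spaces and vanishing}
We now prove the converse, by applying \ref{ss:local} along
hyperplanes.

\subsubsection{}\label{sss:generic}
Let $x_1,\dots,x_d$ be independent variables and let
$V=\FF_qx_1+\cdots+\FF_qx_d$. Write $\PP(V)$ for a set of
representatives of the nonzero elements of $V$ modulo $\FF_q^\times$.
Let $R$ be the ring obtained from $\FF_q[x_1,\dots,x_d]$ by inverting
these elements. Put
$$\zeta_V(k)=\sum_{a\in\PP(V)}a^{-k}\in R,\qquad
Z_V(k)=\sum_{a\in\PP(V)}\tm{a^{-k}}\in W_{r+1}(R).$$
As $q-1$ divides $k$, the choice of representatives does not matter.
Multiplying all the variables by an indeterminate $\lambda$ multiplies
$Z_V(k)$ by $\tm{\lambda^{-k}}$. So $Z_V(k)_l$ is homogeneous of degree
$-p^lk$.

An element of $R$ with no pole along any hyperplane $x=0$, for
$x\in\PP(V)$, is a polynomial. If it is also homogeneous of negative
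degree, then it is zero.

\subsubsection{}\label{sss:hyperplane}
Fix $x\in\PP(V)$. Let $w$ be the valuation of $\FF_q(x_1,\dots,x_d)$
given by the order along $x=0$, and let $\OO$ be its valuation ring.
Choose a complement $V'$ to $\FF_qx$ in $V$. The classes other than
that of $x$ are represented, once each, by the elements $b+cx$ with
$b\in\PP(V')$ and $c\in\FF_q$. These are units of $\OO$. So $Z_V(k)$
has the form considered in \ref{ss:local}, with $y$ equal to
\begin{equation}\label{eq:y}
y_k:=x^k\zeta_V(k)-1=\sum_{b\in\PP(V')}\sigma_k(b/x).
\end{equation}
Since $w(b/x)=-1$, we have $w(y_k)\geq s(k)$ by \ref{sss:sigma}.

\subsubsection{}\label{sss:conclude}
Suppose that $s(k)\geq p^rk$. By \eqref{eq:local}, the components
$Z_V(k)_1,\dots,Z_V(k)_r$ have no pole along $x=0$. This holds for
every $x\in\PP(V)$, so they vanish by \ref{sss:generic}. That is,
\begin{equation}\label{eq:universal}
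Z_V(k)=\tm{\zeta_V(k)}\quad\mbox{in }W_{r+1}(R).
\end{equation}
The substitution $x_i\mapsto t^{i-1}$ defines a homomorphism
$R\to K_\infty$. It sends $Z_V(k)$ and $\zeta_V(k)$ to the partial sums
of $Z(k)$ and $\zeta(k)$ over $\deg a<d$. Letting $d\to\infty$, we get
$Z(k)=\tm{\zeta(k)}$. Together with \ref{ss:lift} and
\ref{ss:infinity}, this establishes the following criterion.

\begin{Theorem}\label{thm:criterion}
Let $k$ be a positive multiple of $q-1$ and let $r\geq1$. Then
$Z(k)=\tm{\zeta(k)}$ in $W_{r+1}(K_\infty)$ if and only if
$s(k)\geq p^rk$. In particular,
$$G(k)=0\quad\Longleftrightarrow\quad
v\Bigl(\sum_{c\in\FF_q}(t+c)^{-k}\Bigr)\geq pk.$$
When $G(k)\neq0$, it has the same leading term as
$\sum_{c\in\FF_q}(t+c)^{-k}$.
\end{Theorem}

\subsubsection{Remarks}
(i) In terms of primes, the equality $Z(k)=\tm{\zeta(k)}$ reads
$$\prod_P\frac{1-\tm{P^{-k}}}{\tm{1-P^{-k}}}=1
\quad\mbox{in }W_{r+1}(K_\infty).$$
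For $r\geq2$ this is a strengthening of the identity $G(k)=0$.

(ii) The identity \eqref{eq:universal} specializes to every
finite-dimensional $\FF_q$-subspace of a field containing $\FF_q$. Let
$A'$ be the ring of functions on a smooth projective curve over $\FF_q$
that are regular away from one rational point, and suppose that $A'$
has class number one. Then \ref{ss:lift} and \ref{sss:conclude} apply
to $A'$, with a basis of $A'$ in place of the powers of $t$. So the sum
of $G_p(P^{-k})$ over the primes of $A'$, taken modulo $\FF_q^\times$,
vanishes whenever $s(k)\geq pk$. Thakur \cite{T2} observed that
Speyer's argument extends to these rings.

\section{Vanishing exponents and explicit values}

We first solve the inequality $s(k)\geq p^rk$, which we use in the form
\begin{equation}\label{eq:ineq}
j(k)\geq(p^r-1)k.
\end{equation}
By \ref{sss:sigma}, we are free to multiply $k$ by a power of $p$ while
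doing so.

\subsection{Digit conditions}

\subsubsection{}
For an integer $m\geq0$ and a $p$-adic integer $M$, write $m\preceq M$
if each base $p$ digit of $m$ is at most the corresponding digit of
$M$. By Lucas' theorem, $j(k)$ is the least positive multiple $m$ of
$q-1$ with $m\preceq-k$.

Let $\delta(m)$ be the sum of the base $q$ digits of $m$. Then
$\delta(m)\equiv m\pmod{q-1}$, and $m'\preceq m$ implies
$\delta(m')\leq\delta(m)$.

\subsubsection{}\label{sss:digits}
We need the following fact. \emph{Let $M$ be a positive integer such
that no positive multiple $m$ of $q-1$ satisfies $m\preceq M$. Then
$\delta(p^aM)<q-1$ for some $a\geq0$.} It is a simple case of the digit
criteria of Sheats \cite{Sh} and B\"ockle \cite{B}, and we include a
proof.

For $l\in\ZZ/e\ZZ$, let $N_l$ be the sum of the base $p$ digits of $M$
in the positions congruent to $l$ modulo $e$. Put
$$\delta_h=\sum_{l=0}^{e-1}N_{h+l}\,p^l=\delta(p^{e-h}M)
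\qquad(0\leq h\leq e).$$
Multiplying $M$ by a power of $p$ preserves the hypothesis and permutes
$\delta_0,\dots,\delta_{e-1}$ cyclically. So we may assume that
$\delta_0=\delta_e$ is the least of these numbers. From
$p\delta_{h+1}=\delta_h+(q-1)N_h$ we get
$$p^h\delta_h=\delta_0+(q-1)T_h,\qquad T_h:=\sum_{l=0}^{h-1}N_lp^l.$$

Suppose that $\delta_0\geq q-1$. Since $\delta_h\geq\delta_0$, we then
have $T_h\geq p^h-1$ for $0\leq h\leq e$. By induction on $h$, every
integer between $0$ and $T_h$ is of the form $\sum_{l<h}N_l'p^l$ with
$0\leq N_l'\leq N_l$. In particular $q-1=\sum_{l<e}N_l'p^l$ for such
$N_l'$. Choose $m\preceq M$ whose digits in the positions congruent to
$l$ add up to $N_l'$, for each $l$. Then $m$ is a positive multiple of
$q-1$, contrary to the hypothesis.

\subsection{The exponents}

\subsubsection{}
We say that $k$ has \emph{type $i$} if
\begin{equation}\label{eq:type}
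p^ak=\sum_{\nu=1}^i(q^n-q^{n_\nu})
\end{equation}
for some integers $a$ and $0\leq n_1,\dots,n_i<n$. The $n_\nu$ need not
be distinct, and $k$ may have several types.

Suppose that $i<q$, and replace $k$ by $p^ak$. Put
$m=\sum_\nu q^{n_\nu}$. Then $m<q^n$, the base $q$ digits of $m$ are
the multiplicities of the $n_\nu$, and $\delta(m)=i$. We have
\begin{equation}\label{eq:expansion}
k=iq^n-m,\qquad -k=m+(q-i)q^n+\sum_{l>n}(q-1)q^l\quad\mbox{in }\ZZ_p.
\end{equation}

\subsubsection{Sufficiency}\label{sss:suff}
Suppose that $r<e$ and that $k$ has type $i\leq q/p^r$. We normalize
$k$ as in \eqref{eq:expansion} and prove \eqref{eq:ineq}. This is clear
if $j(k)\geq q^{n+1}$, since $q^{n+1}\geq p^riq^n>p^rk$. Otherwise
$$j(k)=m'+cq^n,\qquad m'\preceq m,\quad c\preceq q-i.$$
As $j(k)$ is a positive multiple of $q-1$, we have
$\delta(m')+c\geq q-1$. Hence $c\geq q-1-i$.

If $p^ri<q$, this gives $c\geq(p^r-1)i$. If $p^ri=q$, then $p$ divides
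$i$, because $r<e$. So $p$ divides $q-i$, and therefore $c$. This
excludes $c=q-1-i$, and again $c\geq q-i=(p^r-1)i$. In both cases
$j(k)\geq(p^r-1)iq^n>(p^r-1)k$.

We note also that \eqref{eq:ineq} holds for $r=e$ and $k=p^a(q-1)$,
since $s(q-1)=q(q-1)$ by \eqref{eq:sigma}.

\subsubsection{Necessity, first step}
Suppose that \eqref{eq:ineq} holds. We show that $k$ has a type
$i\leq q/p$.

Let $p^B$ be the least power of $p$ with $p^B\geq k$, and let
$M=p^B-k$. If $M=0$, then $q-1$ divides $p^B$. So $q=2$, and
$k=2^{B+1}-2^B$ has type $1$.

Now let $M>0$. The digits of $M$ are the lowest $B$ digits of $-k$, and
$M<(p-1)k\leq j(k)$. So $M$ satisfies the hypothesis of
\ref{sss:digits}. After multiplying $k$, $M$ and $p^B$ by the same
power of $p$, we may assume that $1\leq\delta(M)<q-1$. Write
$p^B=p^hq^n$ with $0\leq h<e$. Modulo $q-1$ we have
$$\delta(M)\equiv M\equiv p^B\equiv p^h.$$
Both $\delta(M)$ and $p^h$ lie between $1$ and $q-1$, so they are
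equal. Thus $M$ is a sum of $p^h$ powers $q^{n_\nu}$, and
$n_\nu\leq n$ because $M<q^{n+1}$. Therefore
$k=\sum_{\nu=1}^{p^h}(q^n-q^{n_\nu})$. Discarding the zero terms, we
find that $k$ has a type $i\leq p^h\leq q/p$.

\subsubsection{Necessity, second step}
We continue to assume \eqref{eq:ineq}. Let $i\leq q/p$ be the least
type of $k$, and normalize $k$ as in \eqref{eq:expansion}. Some base
$q$ digit of $m$, say that of $q^l$, is prime to $p$. Indeed, we could
otherwise divide \eqref{eq:type} by $p$ and obtain the type $i/p$. So
$$m-q^l+(q-i)q^n\preceq-k.$$
The left side is positive and is congruent to $i-1+q-i\equiv0$ modulo
$q-1$. It is therefore at least $j(k)$, and $s(k)\leq q^{n+1}-q^l$. We
obtain
$$p^r(i-1)q^n<p^rk\leq s(k)<q^{n+1}.$$
If $i\geq2$, this shows that $r<e$, and then that $i\leq q/p^r$.

If $i=1$ and $r<e$, then $i\leq q/p^r$ trivially. Finally, let $i=1$
and $r\geq e$. We may normalize $k$ to be $q^n-1$. By \eqref{eq:sigma},
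$$(q-1)q^n\geq p^r(q^n-1)\geq q(q^n-1),$$
which forces $n=1$ and $r=e$. Combining this with \ref{sss:suff} and
Theorem~\ref{thm:criterion}, we arrive at the complete list.

\begin{Theorem}\label{thm:list}
Let $q=p^e$, let $k$ be a positive multiple of $q-1$, and let
$r\geq1$. Then $Z(k)=\tm{\zeta(k)}$ in $W_{r+1}(K_\infty)$ if and only
if either
\begin{itemize}
\item $r<e$, and $k$ satisfies \eqref{eq:type} for some
$i\leq q/p^r$, or
\item $r=e$, and $k=p^a(q-1)$ for some $a\geq0$.
\end{itemize}
In particular, for $q$ not prime, $G(k)=0$ if and only if $k$ satisfies
\eqref{eq:type} for some $i\leq q/p$. For $q$ prime, $G(k)=0$ if and
only if $k=p^a(q-1)$ for some $a\geq0$.
\end{Theorem}

\subsection{The vanishing conjectures}

\subsubsection{}
We return to the statements of \ref{sss:conj}. For $p=2$, the sum
$\sum_{\deg P=1}1/(1+P^k)$ is congruent to $\sigma_k(t)$ modulo
$t^{-2k}\OO_\infty$. So C(iv) follows from
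Theorem~\ref{thm:criterion}. Statement D(i) is contained in
Theorem~\ref{thm:list}. The exponent in D(ii) equals
$$(i-h)(q^n-1)+\sum_{\nu=1}^h(q^n-q^\nu),$$
which has type $i\leq p\leq q/p$. The exponent in C(iii) equals
$(q^n-1)+(q^n-q^h)$, which has type $1$ or $2$. This proves D(ii) and
C(iii).

For $q=4$, only the types $1$ and $2$ are allowed. The odd part of the
right side of \eqref{eq:type} is of the form $4^N-1$ if $i=1$, or if
$i=2$ and $n_1=n_2$. Otherwise it is of the form $2\cdot4^N-4^h-1$ with
$0<h<N$. Together with C(iii), this proves C(ii).

\subsubsection{Remarks}
(i) The case $n=1$ of \eqref{eq:type} gives Speyer's zeros $m(q-1)$,
with $m\leq q/p$. Speyer's zeros and those conjectured by Thakur do not
exhaust the list. For example, when $q=8$ we have $2\cdot91=63+63+56$,
so that
$$\sum_P\frac{1}{1+P^{91}}=0\quad\mbox{in }\FF_8((1/t)).$$

(ii) For $q=4$ and $k=9,21,57$, the values given in \cite{T2} are
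$1/([1]^3+1)$, $1/[1]^6$ and $[1]/[3]$. In each case $j(k)=3$, and the
valuations $12$, $24$ and $60$ agree with the last assertion of
Theorem~\ref{thm:criterion}.

\subsection{Values at $q^n-1$ for prime $q$}
When the poles in \ref{sss:hyperplane} do not disappear, we can still
evaluate $G(k)$ if we find another function with the same polar parts.
For $q=2$, the resulting formula is due to Thakur \cite{T2}, who
derived it from Newton's identities.

\subsubsection{}
Let $q=p$ and $n\geq2$. Put
$$k=p^n-1,\qquad k'=p^{n-1}-1,\qquad k''=p^{n-1}(p-1),$$
so that $k=k'+k''$. With $V$ as in \ref{sss:generic}, we claim that
\begin{equation}\label{eq:evaluation}
Z_V(k)_1=\bigl(\zeta_V(k)-\zeta_V(k')\zeta_V(k'')\bigr)^p.
\end{equation}
Both sides lie in $R$ and are homogeneous of degree $-pk$. So it
suffices to show that their difference has no pole along $x=0$, for
each $x\in\PP(V)$. We use the notation of \ref{sss:hyperplane}.

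By \eqref{eq:sigma}, we have $s(k)=s(k'')=(p-1)p^n$. This number exceeds
$k$, and its double exceeds $pk$. Hence \eqref{eq:first} and
\eqref{eq:c} give
$$x^{pk}Z_V(k)_1\equiv-y_k\pmod{x^{pk}\OO},$$
while \eqref{eq:y} gives
$$x^k\bigl(\zeta_V(k)-\zeta_V(k')\zeta_V(k'')\bigr)
=y_k-y_{k'}-y_{k''}-y_{k'}y_{k''}\equiv-y_{k'}\pmod{x^k\OO}.$$
We raise the second congruence to the $p$-th power. It then remains to
check that $w(y_k-y_{k'}^p)\geq pk$. By \eqref{eq:sigma} again,
$$\sigma_k(u)-\sigma_{k'}(u)^p
=\frac{(u^{p^n}-u)-(u^{p^n}-u^p)}{(u^p-u)^{p^n}}=\frac{1}{(u^p-u)^k},$$
which vanishes to order $pk$ at infinity. Putting $u=b/x$ and summing
over $b$ gives the required bound, and \eqref{eq:evaluation} follows.

\subsubsection{}
We specialize \eqref{eq:evaluation} and pass to the limit as in
\ref{sss:conclude}. With \eqref{eq:speyer}, this gives
$$G(k)=\Bigl(\frac{\zeta(k')\zeta(k'')}{\zeta(k)}-1\Bigr)^p.$$
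Carlitz's evaluation of zeta values (\cite{C}, see also
\cite[Sec.~5.2]{T}) gives $\zeta(q^h-1)=\pp^{q^h-1}/\ell_h$ for
$h\geq1$, where $\pp$ is a fundamental period of the Carlitz module.
Since $\zeta(k'')=\zeta(q-1)^{q^{n-1}}$, we get
$$\frac{\zeta(k')\zeta(k'')}{\zeta(k)}-1
=\frac{\ell_n}{\ell_{n-1}\,\ell_1^{q^{n-1}}}-1
=\frac{t^{q^n}-t}{t^{q^n}-t^{q^{n-1}}}-1
=\frac{[n-1]}{[1]^{q^{n-1}}}.$$
For $n=1$ we have $[0]=0$, and $G(q-1)=0$ by Theorem~\ref{thm:list}.
So D(iii), the last of the statements in \ref{sss:conj}, holds as well.

\begin{Theorem}
If $q$ is prime and $n\geq1$, then
$$G(q^n-1)=\left(\frac{[n-1]}{[1]^{q^{n-1}}}\right)^{q}.$$
\end{Theorem}

\end{document}
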